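\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[small]{titlesec}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\tris}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{An asymptotically sharp bound for almost disjoint triangles in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $n$ points in $\RR^3$ that span $\lfloor n(n-3)/6\rfloor+1$ triangles, any two of which are disjoint or meet only in a common vertex. No such family has more than $n(n-1)/6$ members, so this answers a question of Kalai and Ziegler up to an additive error of $n/3$. The best published lower bound was $\Omega(n^{3/2})$. The points are obtained by lifting a convex polygon in such a way that certain lenses never become depth cycles.
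\end{abstract}

\section{Introduction}
Two triangles in $\RR^3$ are \emph{almost disjoint} if their intersection is empty or consists of one common vertex. Let $f(n)$ be the largest number of pairwise almost disjoint triangles whose vertices come from a set of $n$ points. Our main result determines $f(n)$ asymptotically.

\begin{thm}\label{mainThm}
For every $n\geq 3$,
$$
\Big\lfloor \frac{n(n-3)}{6}\Big\rfloor+1\ \leq\ f(n)\ \leq\ \frac{n(n-1)}{6}.
$$
In particular, $f(n)=n^2/6-O(n)$.
\end{thm}

The upper bound is the familiar observation that almost disjoint triangles cannot share a side. The new part is the lower bound, which replaces the estimate $f(n)=\Omega(n^{3/2})$ of K\'arolyi and Solymosi \cite{KS}. The two bounds in Theorem \ref{mainThm} differ by less than $n/3$. We do not determine the linear term.

We begin with some background. The problem of estimating $f(n)$ was posed by Kalai and, independently, by Ziegler; see \cite{KS,SW}. The vertex sets of a family of almost disjoint triangles form a partial Steiner triple system, so the question is how dense such a system can be if it is to be built from flat triangles in space. It is related to the study of polyhedral surfaces with few vertices \cite{MSW,Zi}, because at least a quarter of the faces of a triangulated polyhedral surface are pairwise almost disjoint. K\'arolyi and Solymosi gave their construction in 2002. Solymosi and Wong \cite{SW} later returned to the problem and studied a variant for hexagons. Evans, Rz\k{a}\.zewski, Saeedi, Shin, and Wolff \cite{ERSSW} realized the two smallest non-trivial Steiner triple systems by triangles in $\RR^3$. We know of no published improvement to the exponent $3/2$.

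Our approach has a parallel in incidence geometry. Ellenberg, Solymosi, and Zahl \cite{ESZ} lifted plane curves to $\RR^3$ by recording their slope in a new coordinate. Sharir and Zahl \cite{SZ} observed that under this lift a \emph{lens}, formed by two arcs that cross twice, becomes a \emph{depth cycle}: each arc passes over the other. This let them apply the method of Aronov and Sharir \cite{AS} for eliminating depth cycles. In \cite{Z}, Zahl carried the same idea one dimension higher, and used it to break the $3/2$ barrier for unit distances in $\RR^3$.

Our example can also be described in terms of lenses and depth cycles. Take a convex $n$-gon, and lift its $i$-th vertex to height $i$. The height thus records the order in which the boundary of the polygon assumes its directions. A chord that crosses an inscribed triangle forms a lens with two of its sides, and the lifted chord pierces the lifted triangle exactly when this lens becomes a depth cycle. We choose the polygon so that, for a large family of triangles, this never happens. Unlike \cite{AS,SZ,Z}, we make no use of polynomial partitioning.

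The points are explicit. Let $R=144n^2$, and define
\begin{equation}\label{defnPoints}
P_i=\Big(R^{i}+R^{\,n+\frac12-2i},\ \ R^{-i}+R^{\,2i-2n-\frac12},\ \ i\Big),\qquad i=1,\ldots,n.
\end{equation}
For $\sigma\in\{0,1\}$, let $\tris_\sigma$ be the set of triangles $P_xP_yP_z$, where $x,y,z$ are distinct and
$$
x+y+z\equiv\sigma\pmod n.
$$
The family $\tris_0$ gives the lower bound in Theorem \ref{mainThm}. We will prove more, namely that $\tris_0$ and $\tris_1$ fit together, along with all of the segments spanned by the points.

\begin{thm}\label{complexThm}
Let $n\geq3$. The points $P_1,\ldots,P_n$, the $\binom n2$ segments joining them, and the $\lfloor n(n-3)/3\rfloor+1$ triangles of $\tris_0\cup\tris_1$ form a geometric simplicial complex in $\RR^3$. Each segment is a side of at most one triangle from $\tris_0$ and at most one triangle from $\tris_1$. All but at most $2n$ of the segments are a side of exactly two triangles.
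\end{thm}

For comparison, a polyhedron without diagonals on $n$ vertices consists of $n(n-1)/3$ triangles, with every segment a side of exactly two. The known examples are the tetrahedron and Cs\'asz\'ar's torus \cite{Cs}. Schewe \cite{Sche} proved that there is none with twelve vertices, and none is expected for large $n$ \cite{Zi}. Theorem \ref{complexThm} comes within $2n/3$ triangles of this count. Our complex has boundary edges, however, so it does not decide whether such polyhedra exist.

Two ingredients have been borrowed. The triples with sum zero in $\ZZ/n\ZZ$ are the collinear triples in the classical cubic curve construction for the orchard problem \cite{BGS}, which Green and Tao \cite{GT} showed to be optimal for large $n$. Complexes defined by several prescribed sums were studied by Linial, Meshulam, and Rosenthal \cite{LMR}. The use of rapidly growing coordinates to reduce geometric questions to comparisons of indices is also well established; see for example \cite{BMN} and \cite[Section 2]{ERSSW}.

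The following example shows that rapid growth is not enough by itself.

\begin{example}\label{helixExample}
Drop the second summand from each of the first two coordinates in \eqref{defnPoints}. The resulting points $(R^i,R^{-i},i)$ lie over a hyperbola, and the height of each is a fixed multiple of the logarithm of the absolute slope of the hyperbola below it. The computation in Section \ref{liftSec}, with $\varphi$ replaced by $0$, shows that the segment with labels $a,c$ passes above the segment with labels $b,d$ whenever $a<b<c<d$. Consequently the segment with labels $p,q$ pierces the triangle with labels $x,y,z$ whenever $x<p<y<q<z$. Every triangle that is not pierced therefore has two consecutive labels, and at most $n-1$ such triangles can be pairwise almost disjoint.
\end{example}

The two extra summands in \eqref{defnPoints} reverse this depth relation when a sum of three labels drops below $n+\frac12$ or rises above $2n+\frac12$. The triangles of $\tris_0\cup\tris_1$ are those whose label sums are adjacent to one of these thresholds.

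\section{Preliminaries}
\subsection{Notation}
A \emph{label} is an element of $\{1,\ldots,n\}$. We identify labels with residues modulo $n$ when convenient, but inequalities between labels, or between their sums, always refer to integers. Segments and triangles are closed, and a triangle includes its interior. A finite collection of simplices, closed under taking faces, is a \emph{geometric simplicial complex} if any two of its members intersect in the convex hull of their common vertices.

We write $\pi\colon\RR^3\to\RR^2$ for the projection that forgets the third coordinate, and we call this coordinate the \emph{height}. Suppose that the projections of two segments $e,e'$ cross at a single point. We say that $e$ \emph{passes above} $e'$, and that $e'$ \emph{passes below} $e$, if the height of $e$ over this point is strictly greater than that of $e'$.

\subsection{Unpierced triangles}
\begin{defn}
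Let $\pts\subset\RR^3$ be finite, and let $T$ be a triangle with vertices in $\pts$. We say that $T$ is \emph{unpierced} if it is disjoint from every segment that joins two points of $\pts$, neither of which is a vertex of $T$.
\end{defn}

The next lemma is standard. It allows us to check our triangles one at a time.

\begin{lem}\label{unpiercedLem}
Let $\pts\subset\RR^3$ be a finite set with no three points collinear and no four points coplanar. Then the points of $\pts$, the segments joining them, and the unpierced triangles form a geometric simplicial complex.
\end{lem}
\begin{proof}
If two of these simplices have at most four vertices between them, then they are faces of a common simplex, and so they intersect as required. A segment and an unpierced triangle with five vertices between them are disjoint by definition.

It remains to consider two unpierced triangles $T,T'$ with at most one common vertex. Their planes are distinct, so $T\cap T'$ is empty, a point, or a segment. Suppose it is not empty, and let $\xi$ be one of its extreme points. If $\xi$ were in the relative interior of both triangles, then $T\cap T'$ would contain a neighborhood of $\xi$ in the line where the two planes meet. We may therefore assume that $\xi$ lies on a side $e$ of $T$. Since $T'$ is unpierced, one endpoint of $e$ is a vertex of $T'$. The other endpoint is not in the plane of $T'$, so $\xi$ is the common vertex. As this holds for each extreme point, $T\cap T'$ consists of the common vertex alone.
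\end{proof}

\subsection{Triples with a prescribed sum}
\begin{lem}\label{countingLem}
Let $n\geq 3$. The number of three-element subsets of $\ZZ/n\ZZ$ with sum $0$ is $\lfloor n(n-3)/6\rfloor+1$. The number with sum $0$ or $1$ is $\lfloor n(n-3)/3\rfloor+1$. For each $\sigma$, a pair of distinct residues lies in exactly one three-element subset with sum $\sigma$, unless it has the form $\{x,\sigma-2x\}$, in which case it lies in none.
\end{lem}
\begin{proof}
There are $n^2$ ordered triples with sum $\sigma$. For each choice of two positions, exactly $n$ of these triples have equal entries in those positions. Let $N_\sigma$ be the number of solutions to $3x=\sigma$. By inclusion-exclusion, the number of three-element subsets with sum $\sigma$ is
$$
(n^2-3n+2N_\sigma)/6.
$$
If $3\nmid n$ then $N_0=N_1=1$, while if $3\mid n$ then $N_0=3$ and $N_1=0$. This gives both counts. Finally, the only possible third element for the pair $\{x,y\}$ is $\sigma-x-y$, and it is admissible unless it equals $x$ or $y$.
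\end{proof}

\section{Lifting a convex polygon to $\RR^3$}\label{liftSec}
In this section we show that the points \eqref{defnPoints} lie over the vertices of a convex polygon, and we decide which of any two crossing chords lifts above the other.

\subsection{The polygon}
Let $w_i=\pi(P_i)$. For labels $i<j<k$, let $D(i,j,k)$ be the determinant of the $3\times 3$ matrix with rows $(1,w_i)$, $(1,w_j)$, $(1,w_k)$. This is twice the signed area of the triangle $w_iw_jw_k$. Define
$$
\tau_-=n+\tfrac12,\qquad \tau_+=2n+\tfrac12,\qquad \varphi(s)=\max\{0,\ s-\tau_+,\ \tau_--s\},
$$
and
$$
L(i,j,k)=k-i+\varphi(i+j+k).
$$

\begin{lem}\label{areaLem}
For all labels $i<j<k$,
\begin{equation}\label{areaBound}
\tfrac12 R^{L(i,j,k)}\leq D(i,j,k)\leq 3R^{L(i,j,k)}.
\end{equation}
In particular, $w_1,\ldots,w_n$ are the vertices of a strictly convex polygon, in counterclockwise order.
\end{lem}
\begin{proof}
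Put $\mu=R^{\tau_-}$ and $\nu=R^{-\tau_+}$, so that $\mu\nu=R^{-n}$. Then $w_i$ is the value of
$$
\big(t+\mu t^{-2},\ t^{-1}+\nu t^2\big)
$$
at $t=R^i$. Let $X=R^i$, $Y=R^j$, $Z=R^k$, and define
$$
V=(Y-X)(Z-X)(Z-Y),\qquad W=(X+Y)(X+Z)(Y+Z),\qquad E=XYZ.
$$
Write $[g,h]$ for the determinant with rows $(1,g(t),h(t))$, $t=X,Y,Z$. The Vandermonde formula gives
$$
[t,t^{-1}]=\frac VE,\qquad [t,t^2]=V,\qquad [t^{-2},t^{-1}]=\frac{V}{E^2},\qquad [t^{-2},t^2]=-\frac{VW}{E^2}.
$$
By bilinearity,
\begin{equation}\label{areaFormula}
D(i,j,k)=\frac VE\Big(1+\nu E+\frac{\mu}{E}-\frac{\mu\nu W}{E}\Big).
\end{equation}

The first factor in \eqref{areaFormula} is
$$
\frac VE=\frac ZX\Big(1-\frac XY\Big)\Big(1-\frac XZ\Big)\Big(1-\frac YZ\Big),
$$
which lies between $(1-1/R)^3R^{k-i}$ and $R^{k-i}$. For the second factor, note that
$$
M:=\max\{1,\ \nu E,\ \mu/E\}=R^{\varphi(i+j+k)}.
$$
Since $W\leq 8YZ^2$ and $k-i\leq n-1$, we also have
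$$
0<\frac{\mu\nu W}{E}\leq 8R^{k-i-n}\leq \frac8R.
$$
The second factor therefore lies between $(1-8/R)M$ and $3M$. As $R\geq100$, we have $(1-1/R)^3(1-8/R)\geq\frac12$, and \eqref{areaBound} follows.

In particular every determinant $D(i,j,k)$ is positive. Hence each of the directed lines $w_1w_2,\ldots,w_{n-1}w_n,w_nw_1$ has all of the remaining points strictly to its left. This proves the last assertion.
\end{proof}

\subsection{The depth relation}
By Lemma \ref{areaLem}, two chords of the polygon with four distinct endpoints cross if and only if their labels alternate.

\begin{defn}\label{defnCentral}
A quadruple $(a,b,c,d)$ of labels with $a<b<c<d$ is \emph{central} if
$$
a+b+d\geq n+1\qquad\textrm{and}\qquad a+c+d\leq 2n.
$$
\end{defn}

\begin{lem}\label{depthLem}
Let $a<b<c<d$ be labels. If $(a,b,c,d)$ is central, then $P_aP_c$ passes above $P_bP_d$. Otherwise, $P_aP_c$ passes below $P_bP_d$.
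\end{lem}
\begin{proof}
By Cramer's rule,
$$
D(b,c,d)\,(1,w_a)+D(a,b,d)\,(1,w_c)=D(a,c,d)\,(1,w_b)+D(a,b,c)\,(1,w_d).
$$
All four coefficients are positive, so this identity locates the point where $w_aw_c$ crosses $w_bw_d$. Over that point, the segments $P_aP_c$ and $P_bP_d$ have heights
\begin{equation}\label{heights}
h_{ac}=\frac{D(b,c,d)\,a+D(a,b,d)\,c}{D(b,c,d)+D(a,b,d)},\qquad
h_{bd}=\frac{D(a,c,d)\,b+D(a,b,c)\,d}{D(a,c,d)+D(a,b,c)}.
\end{equation}

Each of these is a weighted average of two labels. Suppose that the values of $L$ belonging to its two weights differ by at least $\frac12$. By \eqref{areaBound}, the weight with the larger value of $L$ then exceeds the other by a factor of at least $R^{1/2}/6=2n$. Two labels differ by less than $n$, so the average is at distance less than $\frac12$ from the label carrying the larger weight. In this situation we say that the average is \emph{near} that label.

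\medskip
\noindent\emph{The height $h_{ac}$.} Let $s=a+b+d$ and $s'=b+c+d$. Then $s'-s=c-a$ lies strictly between $0$ and $n$, and $s'=(a+c+d)+(b-a)$. Define
$$
\delta=L(a,b,d)-L(b,c,d)=(b-a)+\varphi(s)-\varphi(s').
$$

Suppose that $a+c+d\leq 2n$. Then $s'-\tau_+\leq b-a-\frac12$. The other two quantities in the definition of $\varphi(s')$, namely $0$ and $\tau_--s'$, are at most $\varphi(s)$. Hence $\varphi(s')\leq\varphi(s)+b-a-\frac12$, that is, $\delta\geq\frac12$.

Suppose instead that $a+c+d\geq 2n+1$. Then $\varphi(s')=s'-\tau_+\geq b-a+\frac12$. Moreover $s>s'-n>\tau_-$, so $\varphi(s)$ is either $0$ or $s-\tau_+$. In the first case $\delta\leq-\frac12$, and in the second case $\delta=(b-a)-(c-a)\leq-1$.

We conclude that
\begin{equation}\label{firstHeight}
h_{ac}\ \textrm{is near}\
\begin{cases}
c&\textrm{if}\ a+c+d\leq 2n,\\
a&\textrm{otherwise.}
\end{cases}
\end{equation}

\medskip
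\noindent\emph{The height $h_{bd}$.} Now let $s=a+c+d$ and $s'=a+b+c$. Then $s-s'=d-b$ lies strictly between $0$ and $n$, and $s'=(a+b+d)-(d-c)$. Define
$$
\delta=L(a,c,d)-L(a,b,c)=(d-c)+\varphi(s)-\varphi(s').
$$

Suppose that $a+b+d\geq n+1$. Then $\tau_--s'\leq d-c-\frac12$, while $0$ and $s'-\tau_+$ are at most $\varphi(s)$. Hence $\delta\geq\frac12$.

Suppose instead that $a+b+d\leq n$. Then $\varphi(s')=\tau_--s'\geq d-c+\frac12$. Moreover $s<s'+n<\tau_+$, so $\varphi(s)$ is either $0$ or $\tau_--s$. In the first case $\delta\leq-\frac12$, and in the second case $\delta=(d-c)-(d-b)\leq-1$.

We conclude that
\begin{equation}\label{secondHeight}
h_{bd}\ \textrm{is near}\
\begin{cases}
b&\textrm{if}\ a+b+d\geq n+1,\\
d&\textrm{otherwise.}
\end{cases}
\end{equation}

\medskip
The two heights are near distinct integers, so they are unequal, and they are ordered in the same way as those integers. Since $a<b<c<d$, we have $h_{ac}>h_{bd}$ precisely when $h_{ac}$ is near $c$ and $h_{bd}$ is near $b$. By \eqref{firstHeight} and \eqref{secondHeight}, this happens precisely when $(a,b,c,d)$ is central.
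\end{proof}

\begin{cor}\label{generalPositionCor}
No three of the points $P_1,\ldots,P_n$ are collinear, and no four are coplanar.
\end{cor}
\begin{proof}
By Lemma \ref{areaLem}, no three of the projections are collinear. This proves the first claim, and it shows that a plane containing $P_a,P_b,P_c,P_d$, with $a<b<c<d$, could not be vertical. The segments $P_aP_c$ and $P_bP_d$ would then have equal heights over the point where their projections cross, contrary to Lemma \ref{depthLem}.
\end{proof}

\subsection{Lenses and depth cycles}
Let $x,y,z,p,q$ be distinct labels. The vertices $w_x,w_y,w_z$ divide the boundary of the polygon into three arcs. If $w_p$ and $w_q$ lie on the same arc, then the chord $w_pw_q$ misses the triangle $w_xw_yw_z$. If they lie on different arcs, then the chord crosses exactly two sides of the triangle, and it forms a lens with the path consisting of these two sides.

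\begin{defn}
In the second situation, we say that $P_pP_q$ forms a \emph{depth cycle} with $P_xP_yP_z$ if it passes above one of the two corresponding sides and below the other.
\end{defn}

This is the notion of depth cycle from \cite{SZ,Z}, applied to a segment and a path of two segments.

\begin{lem}\label{cycleLem}
The segment $P_pP_q$ meets the triangle $T=P_xP_yP_z$ if and only if it forms a depth cycle with $T$.
\end{lem}
\begin{proof}
We may assume that the chord $w_pw_q$ meets $\pi(T)$. The intersection is then a segment $J$, whose endpoints lie on the two sides crossed by the chord. Over $J$, the height of $P_pP_q$ minus the height of $T$ is an affine function. By Lemma \ref{depthLem} it is non-zero at both endpoints of $J$. It therefore vanishes somewhere on $J$ if and only if its signs at the endpoints differ.
\end{proof}

\section{Almost disjoint triangles in $\RR^3$}
What remains is a comparison of sums of labels.

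\subsection{Triangles that form no depth cycles}
\begin{lem}\label{noCyclesLem}
Every triangle in $\tris_0\cup\tris_1$ is unpierced with respect to $\{P_1,\ldots,P_n\}$.
\end{lem}
\begin{proof}
Let the triangle have labels $x<y<z$, and let $s=x+y+z$. Since $6\leq s\leq 3n-3$, we have
$$
s\in\{n,\ n+1,\ 2n,\ 2n+1\}.
$$
Let $p<q$ be two other labels. By Lemma \ref{cycleLem}, we must show that $P_pP_q$ does not form a depth cycle with the triangle.

There are five orderings of the labels for which the chord $w_pw_q$ crosses the projected triangle. In each of them, the chord and the two sides that it crosses determine two increasing quadruples $(a,b,c,d)$. These are listed below, together with the sums that appear in Definition \ref{defnCentral}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Ordering & $(a,b,c,d)$ & $a+b+d$ & $a+c+d$\\
\hline
1 & $p<x<q<y<z$ & $(p,x,q,y)$ & $p+x+y$ & $p+q+y$\\
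  &             & $(p,x,q,z)$ & $p+x+z$ & $p+q+z$\\
\hline
2 & $x<p<y<z<q$ & $(x,p,y,q)$ & $x+p+q$ & $x+y+q$\\
  &             & $(x,p,z,q)$ & $x+p+q$ & $x+z+q$\\
\hline
3 & $x<p<y<q<z$ & $(x,p,y,q)$ & $x+p+q$ & $x+y+q$\\
  &             & $(p,y,q,z)$ & $p+y+z$ & $p+q+z$\\
\hline
4 & $p<x<y<q<z$ & $(p,x,q,z)$ & $p+x+z$ & $p+q+z$\\
  &             & $(p,y,q,z)$ & $p+y+z$ & $p+q+z$\\
\hline
5 & $x<y<p<z<q$ & $(x,p,z,q)$ & $x+p+q$ & $x+z+q$\\
  &             & $(y,p,z,q)$ & $y+p+q$ & $y+z+q$\\
\hline
\end{tabular}
\end{center}

In Orderings 1, 2, 4, and 5, the pair $(p,q)$ occupies the same positions in both quadruples. In Ordering 3, it is $(b,d)$ in the first quadruple and $(a,c)$ in the second. By Lemma \ref{depthLem}, it therefore suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] In Orderings 1, 2, 4, and 5, either both quadruples are central or neither is. In Ordering 3, exactly one is central.
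\end{itemize}

\noindent\textbf{Case (A): $s\in\{2n,2n+1\}$.} Here $x+y=s-z\geq n$. Every quadruple in the table has $b\geq x$ and $d\geq y$, and hence $a+b+d\geq n+1$. Centrality is thus decided by the last column. In particular, a quadruple is central if $a+c+d<s$, and it is not central if $a+c+d>s$.

In Ordering 1, both entries of the last column are less than $s$. In Orderings 2 and 5, both are greater than $s$. In Ordering 4, the two entries are equal. In Ordering 3, we have
$$
x+y+q<s<p+q+z.
$$
This proves $(*)$ in Case (A).

\medskip
\noindent\textbf{Case (B): $s\in\{n,n+1\}$.} Here $y+z=s-x\leq n$. Every quadruple in the table has $a\leq y$ and $c\leq z$, and hence $a+c+d\leq 2n$. Centrality is thus decided by the column $a+b+d$. In particular, a quadruple is central if $a+b+d>s$, and it is not central if $a+b+d<s$.

In Orderings 1 and 4, both entries of this column are less than $s$. In Ordering 5, both are greater than $s$. In Ordering 2, the two entries are equal. In Ordering 3, we have
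$$
x+p+q<s<p+y+z.
$$
This proves $(*)$ in Case (B).
\end{proof}

\subsection{Proofs of Theorems \ref{mainThm} and \ref{complexThm}}
\begin{proof}[Proof of Theorem \ref{complexThm}]
By Corollary \ref{generalPositionCor}, the points $P_1,\ldots,P_n$ satisfy the hypotheses of Lemma \ref{unpiercedLem}. By Lemma \ref{noCyclesLem}, the triangles of $\tris_0\cup\tris_1$ are unpierced. Together with the points and segments, they therefore form a geometric simplicial complex. The remaining assertions follow from Lemma \ref{countingLem}, since there are at most $2n$ pairs of the form $\{x,-2x\}$ or $\{x,1-2x\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
By Theorem \ref{complexThm}, two triangles of $\tris_0$ have at most one common vertex, and they intersect in the convex hull of their common vertices. They are thus almost disjoint. By Lemma \ref{countingLem}, there are $\lfloor n(n-3)/6\rfloor+1$ such triangles.

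For the upper bound, each of the $\binom n2$ pairs of points spans a side of at most one triangle in an almost disjoint family, so $3f(n)\leq\binom n2$.
\end{proof}

\begin{rem}
Since $R^{1/2}=12n$, multiplying the first two coordinates in \eqref{defnPoints} by $R^{2n}$ produces integer points. Their coordinates have $O(n\log n)$ binary digits.
\end{rem}

\section{Latin squares and Steiner triple systems}
The construction gives exact answers to two neighboring problems. The first is the tripartite version of the question of Kalai and Ziegler.

\begin{cor}
The largest number of pairwise almost disjoint triangles in $\RR^3$ that have one vertex in each of three disjoint $m$-point sets is exactly $m^2$.
\end{cor}
\begin{proof}
Such a triangle is determined by its vertices in the first two sets, so there are at most $m^2$ of them. Conversely, take $n=3m$, and divide the points $P_i$ into three sets according to the residue of $i$ modulo $3$. If $x\equiv0$ and $y\equiv1\pmod 3$, then the label $z\equiv-x-y\pmod n$ satisfies $z\equiv2\pmod 3$. Hence $\tris_0$ contains $m^2$ triangles of the required kind.
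\end{proof}

The second is the same question in $\RR^4$, where the counting bound is attained infinitely often. The triple systems in the next proof are those of Schreiber \cite{Schr} and Wilson \cite{W}.

\begin{cor}
Let $N=5^k+2$ with $k\geq1$. Then there are $N$ points in $\RR^4$ that span $N(N-1)/6$ pairwise almost disjoint triangles.
\end{cor}
\begin{proof}
Let $n=5^k$. By Lemma \ref{countingLem}, the pairs of labels not covered by $\tris_0$ are the pairs $\{x,-2x\}$ with $x\neq0$ in $\ZZ/n\ZZ$. The order of $-2$ modulo $5$ is four, so each orbit of multiplication by $-2$ on the non-zero residues has length divisible by four. The uncovered pairs therefore form disjoint even cycles, and they can be split into two perfect matchings $M_+$ and $M_-$ of $\{1,\ldots,n-1\}$.

Identify $\RR^3$ with the hyperplane $H=\{x_4=0\}\subset\RR^4$. Let $P^*=P_n+(0,0,1)$, and add the two points $O_\pm=(P^*,\pm1)$. To $\tris_0$, add the triangles $P_xP_yO_+$ for $\{x,y\}\in M_+$, the triangles $P_xP_yO_-$ for $\{x,y\}\in M_-$, and the triangle $P_nO_+O_-$. Every pair of the $N$ points now spans a side of exactly one triangle, so there are $N(N-1)/6$ triangles. It suffices to show that two of them can meet only in common vertices.

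The new triangles meet $H$ in the segments corresponding to $M_+\cup M_-$ and in the segment $P_nP^*$. The last of these meets the convex hull of $P_1,\ldots,P_n$ only at $P_n$, because its other points have height greater than $n$. By Theorem \ref{complexThm}, the claim therefore holds inside $H$. The triangles that enter the half-space $x_4>0$ meet its closure in cones with apex $O_+$ over pairwise disjoint segments of $H$. In this half-space they can thus meet only at $O_+$. The same argument applies to the half-space $x_4<0$.
\end{proof}

We do not know whether arbitrarily large Steiner triple systems can be realized by almost disjoint triangles in $\RR^3$. Equivalently, we do not know whether the upper bound in Theorem \ref{mainThm} is attained for infinitely many $n$.

\end{document}
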